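\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short construction of radial weak solutions\\ for the Perona-Malik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Yan showed that the Neumann problem for a Perona-Malik type equation on a ball has infinitely many radial Lipschitz solutions for every smooth nonconstant radial datum. We give a short proof. Starting from the solution of a forward parabolic problem, we repeatedly add one sine wave whose amplitude is governed by the distance to the graph of the flux. The increments are almost orthogonal, so the gradients converge strongly, and this forces the distance to zero. No category argument, covering or piecewise construction is needed. We also show that one regularity assertion of the original theorem holds precisely under an additional compatibility condition.
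\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=B_R(0)\subset\RR^n$, $n\ge1$, have outer unit normal $\nn$, and fix $T>0$ and $\alpha\in(0,1)$. We are concerned with radial solutions of
\begin{equation}\label{pm}
\begin{cases}
u_t=\dv(a(|Du|^2)Du) & \text{in }\Omega_T:=\Omega\times(0,T),\\
\partial u/\partial\nn=0 & \text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0 & \text{in }\Omega.
\end{cases}
\end{equation}
The function $a$ is positive and continuous on $[0,\infty)$ and locally $C^{2,\alpha}$ on $[0,1)$. The flux $\sigma(p):=a(p^2)p$, $p\in\RR$, is assumed to satisfy
\begin{equation}\label{flux}
\sigma'>0\text{ on }[0,1),\qquad \sigma\text{ is strictly decreasing on }[1,\infty),\qquad \lim_{p\to\infty}\sigma(p)=0.
\end{equation}
These hypotheses include those of \textsc{Kim \& Yan} \cite{KY1}, in both their standard and their relaxed form.

The model goes back to \textsc{Perona \& Malik} \cite{PM}, who used fluxes such as $p/(1+p^2)$ to sharpen edges in images. It is backward parabolic where $|Du|>1$, and its classical theory is correspondingly restrictive; see \textsc{Kawohl \& Kutev} \cite{KK}, \textsc{Gobbino} \cite{Go} and \textsc{Ghisi \& Gobbino} \cite{GG}. Weak solutions, by contrast, are abundant. \textsc{H\"ollig} \cite{Ho} found infinitely many for a piecewise linear nonmonotone flux, and \textsc{Zhang} \cite{Zh} did so for the Perona-Malik equation with $n=1$ by treating it as a differential inclusion. \textsc{Kim \& Yan} extended this to radial data in all dimensions \cite{KY1}, and later to general data on convex domains \cite{KY2,KY3}.

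Our purpose is to give a simple proof of the main theorem of \cite{KY1}. We write $\HH^{k+\alpha}$ for the parabolic H\"older class $H^{k+\alpha,(k+\alpha)/2}$ of \cite{LSU}. Its members have continuous derivatives $\partial_t^iD^ju$ for $2i+j\le k$. Those with $2i+j=k$ are H\"older with exponents $\alpha$ in $x$ and $\alpha/2$ in $t$, and those with $2i+j=k-1$ are H\"older with exponent $(1+\alpha)/2$ in $t$. In particular, $\HH^{3+\alpha}$ is contained in the class called $C^{3+\alpha,1+\alpha/2}$ in \cite{KY1}.

\begin{thm}\label{main}
Let $u_0\in C^{3,\alpha}(\bar\Omega)$ be radial, with $\partial u_0/\partial\nn=0$ on $\partial\Omega$ and $M:=\max_{\bar\Omega}|Du_0|>0$, and let $\epsilon>0$. Then there are a number $\delta_0\in(0,R/2)$ and infinitely many radial functions $u\in W^{1,\infty}(\Omega_T)$ with the following properties.
\begin{itemize}
\item[(a)] For all $\xi\in C^1(\bar\Omega_T)$,
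\[
\int_{\Omega_T}\big(u_t\xi+a(|Du|^2)Du\cdot D\xi\big)\,dxdt=0.
\]
\item[(b)] Put $E:=\{|x|<\delta_0\}\cup\{R-\delta_0<|x|<R\}$. Then $u\in\HH^{2+\alpha}(\bar E\times[0,T])$, and the equation holds pointwise in $E\times(0,T)$. The restriction of $u$ to $\bar E\times[0,T]$ is of class $\HH^{3+\alpha}$ near every point outside the corner $\partial\Omega\times\{0\}$. It belongs to $\HH^{3+\alpha}(\bar E\times[0,T])$ if
\begin{equation}\label{comp}
\partial(\Delta u_0)/\partial\nn=0\quad\text{on }\partial\Omega.
\end{equation}
\item[(c)] $u(\cdot,0)=u_0$ on $\bar\Omega$.
\item[(d)] $\partial u/\partial\nn=0$ on $\partial\Omega\times[0,T]$.
\item[(e)] If $M\ge1$, then $\|Du\|_{L^\infty(\Omega_T)}\le M+\epsilon$.
\item[(f)] $\int_\Omega u(x,t)\,dx=\int_\Omega u_0\,dx$ for all $t\in[0,T]$.
\end{itemize}
\end{thm}

There is one point at which we claim less than \cite[Theorem 1.1]{KY1}, as stated in the arXiv version. There, $C^{3+\alpha,1+\alpha/2}$ regularity up to the corner is asserted without \eqref{comp}. That assertion is false in general: Proposition \ref{corner} shows that it implies \eqref{comp}, whereas $u_0=(R^2-|x|^2)^2$ meets all the hypotheses and has $\partial(\Delta u_0)/\partial\nn=8(n+2)R$. Thus Theorem \ref{main} gives the full statement of \cite{KY1} for every datum for which it is true. For the remaining data it gives everything except third-order regularity at the corner.

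We now describe the method. For $u=v(|x|,t)$, the equation consists of a linear balance law for $v$ and a radial flux $q$, together with the constraint $q=\sigma(v_s)$. Following Zhang \cite{Zh} and Kim and Yan \cite{KY1}, we first solve a forward problem with a modified flux. This yields a pair $(v_s,q)$ that lies on the graph of $\sigma$ or in an open region enclosed by it. We then make $v_s$ oscillate while $q$ hardly moves. If the amplitude is smaller than the distance to the graph, the pair stays in the region. If it is also comparable to that distance in $L^2$, the distance is bounded by the size of the increment. It therefore tends to zero as soon as the iteration converges, and convergence follows from orthogonality.

The proofs in \cite{KY1,KY2,KY3} combine Baire's theorem with a density theorem, which moves an admissible pair close to the graph in one step. Most of the work lies in that step. In \cite{KY1} it takes nested Vitali coverings and piecewise $C^1$ functions on diamonds cut by implicitly defined curves. In \cite{KY2} it takes a lamination hull and a right inverse of the divergence. Here no single step has to come close to the graph, and the density theorem is replaced by the half-page computation in Section \ref{s5}.

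The devices we use have well-known sources. Oscillating with an amplitude set by the remaining defect is the idea of \textsc{Nash} \cite{Na}. Settling for a definite $L^2$ gain in each step is the strategy of \textsc{De Lellis \& Sz\'ekelyhidi} \cite{DS}; our scheme is modelled on the introductory example $|u|=1$ in the notes of \textsc{Sz\'ekelyhidi} \cite{Sz}. That controlled weak convergence is strong is a principle found in \textsc{M\"uller \& \v Sver\'ak} \cite{MS} and \textsc{Kirchheim} \cite{Ki}. For diffusion equations, the closest construction we know is that of \textsc{Guo, Kim \& Yan} \cite{GKY}, who generate smooth localized waves from a potential, as we do, and iterate directly. Their waves are shaped to stay mostly at two prescribed states and are driven through a sequence of open sets approaching the graph. We need only a sine and one open set. Our contribution is to show that this minimal scheme suffices for Theorem \ref{main}.

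Section \ref{s2} treats the forward problem and the corner condition. Section \ref{s3} introduces the admissible class and states the oscillation theorem, Theorem \ref{osc}. We deduce Theorem \ref{main} from it in Section \ref{s4} and prove it in Section \ref{s5}.

\section{Notation and preliminaries}\label{s2}

Set $J_T:=(0,R)\times(0,T)$, with variables $(s,t)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(J_T)$. Repeated indices are summed.

\subsection{Results from parabolic theory}

Apart from the weak maximum principle, we quote two textbook facts on uniformly parabolic equations in the ball $\Omega$.

\begin{itemize}
\item[(P1)] (\cite[Theorem 13.24]{Li}; compare \cite[Section 2.1]{KY2}.) Let $A(z)=f(|z|^2)z$ with $f\in C^{2,\alpha}_{\rm loc}([0,\infty))$, and suppose $\kappa I\le DA\le CI$ on $\RR^n$ for constants $C\ge\kappa>0$. If $u_0\in C^{2,\alpha}(\bar\Omega)$ has zero normal derivative, then
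\begin{equation}\label{forward}
u^*_t=\dv A(Du^*)\ \text{ in }\Omega_T,\qquad \partial u^*/\partial\nn=0\ \text{ on }\partial\Omega\times[0,T],\qquad u^*(\cdot,0)=u_0
\end{equation}
has a unique solution in $\HH^{2+\alpha}(\bar\Omega_T)$.

\item[(P2)] (\cite[Chapter IV, Theorem 5.3]{LSU}.) Let $B_{ij},g\in\HH^{1+\alpha}(\bar\Omega_T)$, with $(B_{ij})$ symmetric and uniformly positive definite. Let $y\in\HH^{2+\alpha}(\bar\Omega_T)$ solve $y_t-B_{ij}y_{x_ix_j}=g$ with $\partial y/\partial\nn=0$ on the lateral boundary. If $y(\cdot,0)\in C^{3,\alpha}(\bar\Omega)$ and $y_t(\cdot,0)$ has zero normal derivative, then $y\in\HH^{3+\alpha}(\bar\Omega_T)$.
\end{itemize}

\subsection{The classical solution and the corner condition}

If $A(z)=a(|z|^2)z$ near $z=0$, then $DA(0)=a(0)I$ and $D^2A(0)=0$. Hence, for any $C^3$ function $h$,
\begin{equation}\label{ident}
D\big(\dv A(Dh)\big)=a(0)\,D\Delta h\quad\text{at points where }Dh=0.
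\end{equation}
Note that a radial function with zero normal derivative has zero gradient on $\partial\Omega$.

\begin{thm}\label{classical}
Let $A$ be as in {\rm(P1)}, with $f=a$ near $0$, and let $u_0$ be as in Theorem \ref{main}. Then the solution $u^*$ of \eqref{forward} is radial and $|Du^*|\le M$. It is of class $\HH^{3+\alpha}$ near every point of $\bar\Omega_T$ outside $\partial\Omega\times\{0\}$, and on all of $\bar\Omega_T$ if \eqref{comp} holds.
\end{thm}

\begin{proof}
The problem is invariant under orthogonal maps, so $u^*$ is radial by uniqueness. Since $Du^*\in\HH^{1+\alpha}$ and $DA\in C^{1,\alpha}_{\rm loc}$, the matrix $B:=DA(Du^*)$ belongs to $\HH^{1+\alpha}$. For smooth $\zeta$, the function $y=\zeta u^*$ satisfies
\[
y_t-B_{ij}y_{x_ix_j}=\zeta_tu^*-B_{ij}(2\zeta_{x_i}u^*_{x_j}+\zeta_{x_ix_j}u^*)\in\HH^{1+\alpha}.
\]
Thus (P2) applies when $\zeta=\zeta(x)$ has compact support in $\Omega$, and when $\zeta=\zeta(t)$ vanishes near $0$. Under \eqref{comp} it also applies with $\zeta\equiv1$, by \eqref{ident} with $h=u_0$. This proves the regularity.

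The derivative $Y=u^*_{x_1}$ solves $Y_t=\dv(B\,DY)$ and vanishes on the lateral boundary. The maximum principle gives $|Y|\le M$. On the $x_1$-axis $|Y|=|Du^*|$, so $|Du^*|\le M$ everywhere by symmetry.
\end{proof}

The next observation explains \eqref{comp}. It is not used in the proof of Theorem \ref{main}.

\begin{prop}\label{corner}
Suppose a radial function $u$ satisfies {\rm(c)}, {\rm(d)} and the equation in $E\times(0,T)$, and that all its derivatives $\partial_t^iD^ju$ with $2i+j\le3$ are continuous on $\bar E\times[0,T]$. Then \eqref{comp} holds.
\end{prop}

\begin{proof}
On $\partial\Omega\times[0,T]$ we have $Du=0$, hence $Du_t=0$. Differentiating the equation in $x$ near this set and using \eqref{ident}, we obtain $a(0)D\Delta u=Du_t=0$ on it. Now take $t=0$.
\end{proof}

\section{Basic setup and the oscillation theorem}\label{s3}

\subsection{The open set and the distance function}

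Let $\rho(p,q)$ be the distance from $(p,q)\in\RR^2$ to the graph of $\sigma$. It is a $1$-Lipschitz function which vanishes exactly when $q=\sigma(p)$. For $\lambda>1$, define the open set
\[
U_\lambda:=\{(p,q):\ \sigma(\lambda)<q<\sigma(p)\ \text{ or }\ \sigma(p)<q<-\sigma(\lambda)\}.
\]
By \eqref{flux}, $|p|<\lambda$ on $U_\lambda$. Moreover,
\begin{equation}\label{slide}
(p,q)\in U_\lambda,\quad |h|<\rho(p,q)\quad\Longrightarrow\quad (p+h,q)\in U_\lambda,
\end{equation}
because the segment from $(p,q)$ to $(p+h,q)$ misses the graph, so that $\sigma-q$ keeps its sign along it.

\subsection{Admissible class and the oscillation theorem}

Write $Lw:=w_s+(n-1)w/s$, so that $\dv\big(w(|x|,t)\,x/|x|\big)=(Lw)(|x|,t)$. Suppose that $p^*,q^*\in C(\bar J_T)$ satisfy
\begin{equation}\label{start}
G:=\{(s,t)\in J_T:q^*\ne\sigma(p^*)\}\ne\emptyset,\qquad (p^*,q^*)\in U_\lambda\ \text{ on }G.
\end{equation}
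The set $G$ is open. For $w\in C_c^\infty(G)$, extended by zero, put
\[
p_w:=p^*+(Lw)_s,\qquad q_w:=q^*+w_t,\qquad [w]:=\sup_{J_T}\big(|Lw|+|Lw_t|+|w_t|\big).
\]
The admissible class is
\[
\PP:=\{w\in C_c^\infty(G):(p_w,q_w)\in U_\lambda\text{ on }G\}.
\]
It contains $w=0$.

\begin{thm}[Oscillation Theorem]\label{osc}
For every $w\in\PP$ there is a sequence $w^N\in\PP$ such that $[w^N-w]\to0$, $p_{w^N}\rightharpoonup p_w$ weakly in $L^2(J_T)$, and
\[
\|\rho(p_w,q_w)\|\le 3\,\|p_{w^N}-p_w\|\quad\text{for all }N.
\]
\end{thm}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{The modified flux}

Choose $\lambda>\max\{1,M\}$ with $\sigma(\lambda)<\sigma(M)$, taking $\lambda=M+\epsilon$ if $M\ge1$. Let $b\in(0,1)$ solve $\sigma(b)=\sigma(\lambda)$. Then $b<M$, and we can pick $c$ with $b<c<\min\{1,M\}$ and $\sigma(c)<\sigma(M)$. By \eqref{flux}, $\sigma>\sigma(c)$ on $(c,M]$ and $\sigma'>0$ on $[0,c]$. Hence, for some small $\kappa>0$,
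\[
\sigma'\ge\kappa\ \text{ on }[0,c],\qquad \sigma(p)>\sigma(c)+\kappa(p-c)\ \text{ for }c<p\le M.
\]
Take an even $\theta\in C_c^\infty(-c,c)$ with $0\le\theta\le1$ and $\theta=1$ on $[-b,b]$, and set
\[
\sigma^*(p):=\int_0^p\big(\theta\sigma'+(1-\theta)\kappa\big)\,d\tau .
\]
This function is odd and locally $C^{2,\alpha}$, and $\kappa\le(\sigma^*)'\le C$ for some $C$. Since $(\sigma^*)'\le\sigma'$ on $[0,c]$ and $(\sigma^*)'=\kappa$ on $[c,\infty)$,
\begin{equation}\label{mod}
\sigma^*=\sigma\ \text{ on }[0,b],\qquad \sigma^*\le\sigma\ \text{ on }[0,M],\qquad \sigma^*(M)<\sigma(M).
\end{equation}

\subsection{The starting pair}

The field $A(z):=\sigma^*(|z|)z/|z|$ equals $a(|z|^2)z$ for $|z|\le b$. The eigenvalues of $DA(z)$ are among $(\sigma^*)'(|z|)$ and $\sigma^*(|z|)/|z|$, so they lie in $[\kappa,C]$. Let $u^*(x,t)=v^*(|x|,t)$ be the solution in Theorem \ref{classical}, and put
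\[
p^*:=v^*_s,\qquad q^*:=\sigma^*(p^*).
\]
Then $|p^*|\le M$ and $A(Du^*)=q^*(|x|,t)\,x/|x|$.

We check \eqref{start}. The value $|p^*|=M$ is attained at $t=0$, so $G\ne\emptyset$ by \eqref{mod} and continuity. On $G$ we have $b<|p^*|\le M$. Where $p^*>0$, this gives $\sigma(\lambda)=\sigma^*(b)<q^*<\sigma(p^*)$, and the case $p^*<0$ follows by oddness.

Since $p^*=0$ for $s=0$ and $s=R$, we can also fix $\delta_0\in(0,R/2)$ such that
\begin{equation}\label{delta}
|p^*|<b\quad\text{on }\big([0,\delta_0]\cup[R-\delta_0,R]\big)\times[0,T].
\end{equation}
This set does not meet $G$.

\subsection{The iteration}

Let $\eta>0$ and $w_0:=0$, and abbreviate $(p_k,q_k):=(p_{w_k},q_{w_k})$. Given $w_0,\dots,w_k\in\PP$, apply Theorem \ref{osc} to $w_k$. A sufficiently late term $w_{k+1}\in\PP$ of the resulting sequence satisfies
\begin{align}
[w_{k+1}-w_k]&\le2^{-k-1}\eta,\label{i1}\\
|\langle p_{k+1}-p_k,p_j\rangle|&\le2^{-k}\qquad(0\le j\le k),\label{i2}\\
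\|\rho(p_k,q_k)\|&\le3\|p_{k+1}-p_k\|.\label{i3}
\end{align}
Put $v_k:=v^*+Lw_k$, so that $(v_k)_s=p_k$. By \eqref{i1}, the functions $v_k$, $(v_k)_t$ and $q_k$ converge uniformly on $\bar J_T$ to continuous limits $v$, $v_t$ and $q$, with
\begin{equation}\label{close}
|v-v^*|\le\eta,\qquad |q-q^*|\le\eta.
\end{equation}
We have $|p_k|<\lambda$, on $G$ by admissibility and elsewhere because $p_k=p^*$. Therefore $v$ is Lipschitz, $p:=v_s$ satisfies $|p|\le\lambda$ a.e., and $p_k\rightharpoonup p$ in $L^2(J_T)$.

Summing \eqref{i2} over $k\ge j$ gives $|\langle p-p_j,p_j\rangle|\le2^{1-j}$. Consequently
\[
\|p-p_j\|^2=\langle p-p_j,p\rangle-\langle p-p_j,p_j\rangle\to0\qquad(j\to\infty).
\]
As $\rho$ is Lipschitz, we may pass to the limit in \eqref{i3} and find $\|\rho(p,q)\|=0$. In other words,
\begin{equation}\label{graph}
q=\sigma(v_s)\quad\text{a.e. in }J_T.
\end{equation}

\subsection{Completion of Proof of Theorem \ref{main}}

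Define the radial Lipschitz function $u(x,t):=v(|x|,t)$.

\medskip
\noindent\textbf{(a) and (f):} The field $W_k:=w_k(|x|,t)\,x/|x|$ is smooth with compact support in $\Omega_T$. Set
\[
u_k:=v_k(|x|,t)=u^*+\dv W_k,\qquad F_k:=q_k(|x|,t)\frac{x}{|x|}=A(Du^*)+\partial_tW_k.
\]
Then $\partial_tu_k=\dv F_k$, and $F_k=0$ on the lateral boundary. For every $\xi\in C^1(\bar\Omega_T)$ and $t\in[0,T]$, the divergence theorem gives $\int_\Omega(\partial_tu_k\,\xi+F_k\cdot D\xi)\,dx=0$. By uniform convergence,
\[
\int_\Omega(u_t\xi+F\cdot D\xi)\,dx=0,\qquad\text{where }F:=q(|x|,t)\frac{x}{|x|}.
\]
By \eqref{graph}, $F=a(|Du|^2)Du$ a.e. in $\Omega_T$. Integration in $t$ yields (a). The choice $\xi\equiv1$ shows that $\int_\Omega u\,dx$ is constant in $t$, which with (c) gives (f).

\medskip
\noindent\textbf{(b), (c) and (d):} Each $w_k$ has compact support in $G$, so $v=v^*$ on $\bar J_T\setminus G$. Hence $u=u^*$ at $t=0$ and, by \eqref{delta}, on $\bar E\times[0,T]$. On the latter set $|Du^*|<b$, so \eqref{forward} is the original equation there. All three assertions now follow from Theorem \ref{classical}.

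\medskip
\noindent\textbf{(e):} We have $|Du|\le\lambda$ a.e., and $\lambda=M+\epsilon$ when $M\ge1$.

\medskip
Finally, $\delta_0$ does not depend on $\eta$. If only finitely many functions $v$ arose as $\eta$ varies, one of them would arise for arbitrarily small $\eta$. Then \eqref{close} and \eqref{graph} would give $v=v^*$ and $\sigma(p^*)=q^*$ a.e. This is impossible, because $G$ is open and nonempty. So there are infinitely many solutions. \qed

\medskip
\noindent\emph{Remark.} The solutions obtained are somewhat better than stated. The derivative $u_t$ is continuous on $\bar\Omega_T$, and the flux $a(|Du|^2)Du$ agrees a.e. with the continuous field $F$.

\section{Proof of Theorem \ref{osc}}\label{s5}

Let $w\in\PP$ and $r:=\rho(p_w,q_w)$. The function $r$ is bounded and continuous. It is positive on $G$ and zero on $J_T\setminus G$. Choose $\chi\in C_c^\infty(G)$ with
\begin{equation}\label{chi}
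0\le\chi<r\ \text{ on }G,\qquad \|\chi\|>\tfrac12\|r\|.
\end{equation}
For instance, take $\chi=\psi\tilde r$, where $\psi\in C_c^\infty(G;[0,1])$ has $\|\psi r\|>\frac34\|r\|$, and $\tilde r$ is smooth with $\frac23r<\tilde r<r$ on $\supp\psi$. Define
\[
w^N:=w+\phi,\qquad \phi:=-N^{-2}\chi(s,t)\sin Ns .
\]
Then $L\phi=-N^{-1}\chi\cos Ns-N^{-2}(L\chi)\sin Ns$, and $L\chi\in C_c^\infty(G)$. It follows that
\begin{equation}\label{wave}
[w^N-w]=O(1/N),\qquad (p_{w^N},q_{w^N})=(p_w+\chi\sin Ns,\ q_w)+O(1/N),
\end{equation}
uniformly on $J_T$, with no change at all outside $\supp\chi$.

By \eqref{slide} and \eqref{chi}, the compact set
\[
\big\{(p_w+\tau\chi,\,q_w)(s,t):\ (s,t)\in\supp\chi,\ |\tau|\le1\big\}
\]
lies in the open set $U_\lambda$. So \eqref{wave} shows that $w^N\in\PP$ for large $N$. By the Riemann-Lebesgue lemma, $\chi\sin Ns\rightharpoonup0$ and $\|\chi\sin Ns\|^2\to\frac12\|\chi\|^2$. Hence $p_{w^N}\rightharpoonup p_w$, and
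\[
\lim_{N\to\infty}\|p_{w^N}-p_w\|=\frac{\|\chi\|}{\sqrt2}>\frac{\|r\|}{3}.
\]
Discarding finitely many terms, we obtain the required sequence. \qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{GG} M. Ghisi and M. Gobbino, An example of global classical solution for the Perona-Malik equation, \emph{Comm. Partial Differential Equations} 36 (2011), 1318--1352.

\bibitem{Go} M. Gobbino, Entire solutions of the one-dimensional Perona-Malik equation, \emph{Comm. Partial Differential Equations} 32 (2007), 719--743.

\bibitem{GKY} B. Guo, S. Kim and B. Yan, Irregular diffusions and loss of regularity in polyconvex gradient flows, arXiv:2601.01035 (2026).

\bibitem{Ho} K. H\"ollig, Existence of infinitely many solutions for a forward backward heat equation, \emph{Trans. Amer. Math. Soc.} 278 (1983), 299--316.

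\bibitem{KK} B. Kawohl and N. Kutev, Maximum and comparison principle for one-dimensional anisotropic diffusion, \emph{Math. Ann.} 311 (1998), 107--123.

\bibitem{KY1} S. Kim and B. Yan, Radial weak solutions for the Perona-Malik equation as a differential inclusion, arXiv:1309.6646 (2013).

\bibitem{KY2} S. Kim and B. Yan, Convex integration and infinitely many weak solutions to the Perona-Malik equation in all dimensions, \emph{SIAM J. Math. Anal.} 47 (2015), 2770--2794.

\bibitem{KY3} S. Kim and B. Yan, On Lipschitz solutions for some forward-backward parabolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 65--100.

\bibitem{Ki} B. Kirchheim, \emph{Rigidity and Geometry of Microstructures}, Lecture Note 16, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2003.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

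\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, \emph{Ann. of Math.} 157 (2003), 715--742.

\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{PM} P. Perona and J. Malik, Scale-space and edge detection using anisotropic diffusion, \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 12 (1990), 629--639.

\bibitem{Sz} L. Sz\'ekelyhidi Jr., From isometric embeddings to turbulence, in \emph{HCDTE Lecture Notes, Part II}, AIMS Ser. Appl. Math. 7, 2013.

\bibitem{Zh} K. Zhang, Existence of infinitely many solutions for the one-dimensional Perona-Malik model, \emph{Calc. Var. Partial Differential Equations} 26 (2006), 171--199.

\end{thebibliography}

\end{document}
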